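\documentclass[12pt,a4paper,notitlepage]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill $\square$\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}

\begin{document}

\title{Telescoping and Calibration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Foster and Hart (2021) prove that deterministic forecasts can be continuously
calibrated, and that stochastic forecasts, even almost deterministic ones, can
be classically calibrated. We give a simpler proof of their theorem. Each
point of a grid keeps an average of past outcomes, and the forecast is a fixed
point of the map that interpolates these averages. The forecast error then
equals the total change in the nearby averages, and so the errors telescope.
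This yields continuous calibration in every dimension with no potential
function, no variational inequality, and no universal binning or kernel. The
two stochastic results take one further paragraph each.
\end{abstract}

\section{Introduction}

Consider a weather forecaster who announces each evening that tomorrow will be
like today. He may well be wrong every day. Yet over any stretch of time he
predicts the correct number of rainy days, give or take one, because the
errors $a_t-a_{t-1}$ form a telescoping sum.

\emph{Calibration} asks for more: the errors must also cancel among the days
that share a given forecast. Foster and Vohra (1998) showed that this can be
guaranteed for all weather sequences by randomizing, and Oakes (1985) that it
cannot be guaranteed otherwise. If days with nearby forecasts are pooled in a
continuous way, however, then deterministic forecasts suffice (Kakade and
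Foster 2004; Vovk, Nouretdinov, Takemura, and Shafer 2005; Foster and Hart
2018). The main theorem of Foster and Hart (2021, Theorem 11) brings these
results together. It provides a deterministic procedure that is
\emph{continuously calibrated}, a stochastic calibrated procedure based on
minimax, and an \emph{almost deterministic} calibrated procedure based on
fixed points.

Beyond the binary case, the proofs of deterministic calibration that we know
all control a sum of squares. In the shortest ones, the forecast solves a
variational inequality that keeps the squared norm of the accumulated errors
from growing fast; an approximation argument in a space of functions then
passes to all continuous ways of pooling. This is the method of forecast
hedging (Foster and Hart 2021) and of defensive forecasting (Vovk et al.\
2005; Perdomo and Recht 2025; Farina and Perdomo 2026).\footnote{Other proofs
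go through the quadratic loss of the forecasts; see Foster and Hart (2018,
2023).}

We show that this method is not needed. It is enough to run the naive
forecaster's rule \emph{locally}, repeating the weather that followed similar
forecasts, with weights chosen so that the errors still telescope. The proof
is one application of Brouwer's theorem followed by one identity. It gives the
deterministic part of the theorem, and the almost deterministic part follows
by the random rounding of Kakade and Foster (2004). The latter already
contains the existence of stochastic calibrated forecasts. To obtain these by
minimax alone, as the theorem also asserts, we add a short self-contained
version of Blackwell's (1956) argument; that part is not new in substance (see
Foster 1999 and Mannor and Stoltz 2010).

The closest earlier work concerns binary outcomes. Arunachaleswaran, Collina,
Roth, and Shi (2024) keep a bounded bias at each point of a grid, forecast
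where the bias changes sign, and charge each error, after the fact, to a
neighboring grid point. We too keep bounded quantities on a grid and charge
errors to neighbors; but their bound comes from comparing signs on the line,
whereas ours comes from convexity, and so holds in every dimension. Mannor,
Shamma, and Arslan (2007) forecast a single average that favors recent
outcomes, which is weakly calibrated for binary outcomes, and in general under
assumptions on the sequence. Fixed points of maps interpolated from a grid
were used for calibration by Kakade and Foster (2004), and the naive
forecaster appears in Section 2 of Perdomo and Recht (2025).\footnote{Averages
of past outcomes also underlie the procedures of Peng (2025) and Fishelson and
Mohri (2026). These solve no fixed point problem, but they are neither
deterministic nor almost deterministic.}

\subsection{Telescoping: A Simple Illustration}

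Let $a=1$ stand for rain and $a=0$ for no rain. At each point $d$ of the grid
$0,1/N,\dots,1$ keep a number $b(d)\in[0,1]$, the \emph{stock} at $d$. Join
the points $(d,b(d))$ by straight segments, and forecast a point $c$ where
this graph meets the diagonal. Thus there are adjacent grid points $d_1,d_2$
and weights $p_1,p_2\geq0$ that add up to $1$ with
\[
c=p_1d_1+p_2d_2=p_1b(d_1)+p_2b(d_2).
\]
Once the weather $a$ is known, replace the fraction $p_k$ of the stock at
$d_k$ by $a$, for $k=1,2$. Altogether $c$ has been taken out of the stocks and
$a$ has been put in. The error $a-c$ is therefore \emph{exactly} the change in
the two stocks next to $c$. Charge each of the two changes to its own grid
point, which is within $1/N$ of $c$. The total ever charged to a grid point is
its final stock minus its initial stock, and this is at most $1$ in absolute
value, however many days have passed.

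\subsection{The Organization of the Paper}

Section \ref{s:setup} gives the definitions and two elementary lemmas, and
Section \ref{s:tools} states the two classical theorems that we use. The proof
is in Section \ref{s:procedures}. Section \ref{s:compare} compares it with the
earlier proofs, and the Appendix collects some remarks that the proof does not
need.

\section{The Calibration Setup\label{s:setup}}

The setup is that of Foster and Hart (2021). The \emph{forecasts} lie in a
nonempty compact convex set $C\subset\mathbb{R}^m$ of Euclidean diameter
$\gamma$, and the outcomes, called \emph{actions}, lie in a set
$A\subseteq C$. A set $D\subseteq C$ is a $\delta$-\emph{grid} if the open
balls of radius $\delta$ centered at its points cover $C$.

Write $c_t$ and $a_t$ for the forecast and the action in period $t$, and
$h_{t-1}$ for the history of both before that period. A \emph{deterministic
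procedure} specifies $c_t$ as a function of $h_{t-1}$, and a \emph{stochastic
procedure} specifies its distribution. The latter is
$\varepsilon$-\emph{almost deterministic} if each of these distributions is
supported in a closed ball of radius $\varepsilon$. The action sequence
$\mathbf{a}$ may be adaptive: $a_t$ is an arbitrary function of $h_{t-1}$,
chosen with knowledge of the procedure.

\subsection{Classic Calibration}

Let $\one_x$ be the indicator of the point $x$. The \emph{calibration score} is
\[
K_t:=\frac1t\sum_{x\in C}\norm{\sum_{s=1}^t\one_x(c_s)(a_s-c_s)};
\]
it is the average distance between a forecast and the mean action in the
periods when that forecast was made. A procedure is
$\varepsilon$-\emph{calibrated} if
$\limsup_{t}\sup_{\mathbf{a}}\E[K_t]\leq\varepsilon$.

\subsection{Binning and Continuous Calibration}

A \emph{continuous binning} is a finite or countable family $\Pi=(w_i)_i$ of
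continuous functions $w_i:C\to[0,1]$ whose sum is $1$ at every point. Its
score is
\[
K_t^{\Pi}:=\frac1t\sum_i\norm{\sum_{s=1}^t w_i(c_s)(a_s-c_s)}.
\]
A deterministic procedure is \emph{continuously calibrated} if
$\sup_{\mathbf{a}}K_t^\Pi\to0$ for every continuous binning $\Pi$.

For example, a finite $\delta$-grid $D$ has the \emph{tent binning}
$(\lambda_d)_{d\in D}$, given by
\[
\lambda_d(x):=\frac{[\delta-\norm{x-d}]_+}{\sum_{d'\in D}[\delta-\norm{x-d'}]_+};
\]
note that $\lambda_d(x)>0$ only when $\norm{x-d}<\delta$.

\subsection{Preliminary Results}

Both lemmas are standard; the first is Scheff\'e's (1947) argument.

\begin{lemma}\label{l:modulus}
For a continuous binning $\Pi=(w_i)_i$, put
\[
\omega(\delta):=\sup\Big\{\sum_i|w_i(x)-w_i(y)|:\ x,y\in C,\ \norm{x-y}\leq\delta\Big\}\leq2.
\]
Then $\omega(\delta)\to0$ as $\delta\to0$.
\end{lemma}

\begin{proof}
Since the $w_i$ add up to $1$, the sum equals $2\sum_i[w_i(x)-w_i(y)]_+$,
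which tends to $0$ as $y\to x$ by dominated convergence (the $i$th term is at
most $w_i(x)$). Thus $x\mapsto(w_i(x))_i$ is a continuous map from the compact
set $C$ to $\ell^1$, and so it is uniformly continuous.
\end{proof}

The second lemma is used only for the stochastic procedures.

\begin{lemma}\label{l:sum}
Let $X_1,X_2,\dots$ be random vectors with $\norm{X_s}\leq M$ and
$\E[(X_1+\dots+X_{s-1})\cdot X_s]\leq0$ for all $s$. Then
$\E\norm{X_1+\dots+X_t}\leq M\sqrt t$.
\end{lemma}

\begin{proof}
Expanding the square gives $\E\norm{X_1+\dots+X_t}^2\leq M^2t$; apply Jensen's
inequality.
\end{proof}

\section{Fixed Point and Minimax Tools\label{s:tools}}

We cite two results, both of which are also used by Foster and Hart (2021).

\begin{description}
\item[Fixed point] (Brouwer 1912). Every continuous map from $C$ to $C$ has a
fixed point.

\item[Minimax] (von Neumann 1928). Suppose that, in a finite two-person
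zero-sum game, the minimizer can answer each mixed strategy of the maximizer
so that the expected payoff is $\leq0$. Then an optimal mixed strategy of the
minimizer makes the expected payoff $\leq0$ against all strategies of the
maximizer.
\end{description}

A procedure is of \emph{type FP} if in each period it solves a continuous
fixed point problem on $C$, and of \emph{type MM} if in each period it solves
a finite zero-sum game (Foster and Hart 2021, 2026).\footnote{The 2021 paper
phrases this in terms of ``outgoing'' inequalities, and our procedures solve
inequalities of exactly those forms; see Appendix \ref{a:types}.} When there
are several solutions, one is selected by a fixed rule.

\section{Calibrated Procedures\label{s:procedures}}

We first carry out the construction of the Introduction in general, and then
derive the three calibration results.

\subsection{The Exchange Procedure}

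Let $D_1\subseteq D_2\subseteq\cdots$ be finite sets such that $D_t$ is a
$\delta_t$-grid of $C$. Let $(\lambda^t_d)_{d\in D_t}$ be the corresponding
tent binning, and put $\lambda^t_d:=0$ for $d\notin D_t$. Each grid point $d$
holds a \emph{stock} $b_t(d)\in C$, starting with $b_0(d):=d$. In period $t$
the \emph{exchange procedure} forecasts a point $c_t\in C$ such that
\begin{equation}\label{eq:fp}
c_t=\sum_d\lambda^t_d(c_t)\,b_{t-1}(d),
\end{equation}
and, after observing $a_t$, it updates the stocks by
\begin{equation}\label{eq:update}
b_t(d):=b_{t-1}(d)+\lambda^t_d(c_t)\,\big(a_t-b_{t-1}(d)\big).
\end{equation}
By convexity the stocks remain in $C$, and
$x\mapsto\sum_d\lambda^t_d(x)b_{t-1}(d)$ maps $C$ continuously into $C$; hence
(\ref{eq:fp}) has a solution by Brouwer's theorem. The procedure is
deterministic and of type FP, and $c_t$ is a function of $a_1,\dots,a_{t-1}$.

\begin{theorem}[Telescoping]\label{th:tele}
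For every continuous binning $\Pi$, every action sequence, and every $t$, the
exchange procedure satisfies
\[
K_t^\Pi\leq\frac{\gamma}{t}\Big(|D_t|+\sum_{s=1}^t\omega(\delta_s)\Big).
\]
\end{theorem}

\begin{proof}
Put $\Delta_s(d):=b_s(d)-b_{s-1}(d)$; below, $s$ ranges over $1,\dots,t$ and
$d$ over $D_t$. Summing (\ref{eq:update}) over $d$ and using (\ref{eq:fp})
gives $a_s-c_s=\sum_d\Delta_s(d)$. Therefore
\begin{equation}\label{eq:tele}
\sum_s w_i(c_s)(a_s-c_s)=\sum_d w_i(d)\big(b_t(d)-b_0(d)\big)
+\sum_{s,d}\big(w_i(c_s)-w_i(d)\big)\Delta_s(d).
\end{equation}
Take norms and sum over $i$. The first term on the right contributes at most
$\gamma|D_t|$. The second contributes at most $\gamma\sum_s\omega(\delta_s)$,
because $\norm{\Delta_s(d)}\leq\gamma\lambda^s_d(c_s)$, and the weights
$\lambda^s_d(c_s)$ add up to $1$ over $d$ and vanish unless
$\norm{c_s-d}<\delta_s$.
\end{proof}

\subsection{Calibration}

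The following is Theorem 11 of Foster and Hart (2021).

\begin{theorem}\label{th:main}
Let $\varepsilon>0$, and let $D$ be any finite $\varepsilon$-grid of $C$.

\textbf{\emph{(D)}} Some deterministic procedure of type FP is continuously
calibrated.

\textbf{\emph{(S)}} Some stochastic procedure of type MM, with all forecasts
in $D$, is $\varepsilon$-calibrated.

\textbf{\emph{(AD)}} Some $\varepsilon$-almost deterministic procedure of type
FP, with all forecasts in $D$, is $\varepsilon$-calibrated.
\end{theorem}

For (S) and (AD) we will attach to each forecast $c_s\in D$ a point
$z_s\in\mathbb{R}^m$ with $\norm{z_s-c_s}\leq\varepsilon$, and measure the
errors from $z_s$ instead of $c_s$ (as is done in Hart 2025). By the triangle
inequality,
\begin{equation}\label{eq:round}
K_t\leq\varepsilon+\frac1t\sum_{d\in D}\norm{G_t(d)},
\quad\text{where}\quad
G_t(d):=\sum_{s=1}^t\one_d(c_s)(a_s-z_s).
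\end{equation}
It thus suffices to get $\E\norm{G_t(d)}=o(t)$ for each $d\in D$, uniformly
over $\mathbf{a}$.

\bigskip

\begin{proof}
\textbf{(D)} Take a dense sequence $d_1,d_2,\dots$ in $C$, and run the
exchange procedure with $D_t:=\{d_k:k\leq\sqrt t\}$ and
$\delta_t:=1/t+\max_{x\in C}\mathrm{dist}(x,D_t)$. Then $|D_t|/t\to0$, and
$\delta_t\to0$ because $C$ is compact. By Lemma \ref{l:modulus}, the bound of
Theorem \ref{th:tele} tends to $0$ for every continuous binning.

\medskip

\textbf{(AD)} Let $z_t$ be the forecast that the procedure of (D) makes after
the actions $a_1,\dots,a_{t-1}$, and let $(\lambda_d)_{d\in D}$ be the tent
binning of the $\varepsilon$-grid $D$. Announce $c_t=d$ with probability
$\lambda_d(z_t)$. Then $\norm{c_t-z_t}<\varepsilon$, and so the procedure is
$\varepsilon$-almost deterministic. For each $d\in D$ we have
\[
G_t(d)=\sum_{s=1}^t\lambda_d(z_s)(a_s-z_s)
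+\sum_{s=1}^t\big(\one_d(c_s)-\lambda_d(z_s)\big)(a_s-z_s).
\]
By (D), the first sum is $o(t)$ uniformly over all realized actions. In the
second sum the $s$th term has norm at most $\gamma$, and has mean $0$ given
$h_{s-1}$ (which determines $a_s$, $z_s$, and the earlier terms). By Lemma
\ref{l:sum} the expected norm of this sum is at most $\gamma\sqrt t$.

\medskip

\textbf{(S)} Fix a finite set $V$ whose convex hull contains $C$ and is
covered by the open $\varepsilon$-balls centered in $D$.\footnote{If $C$ is a
polytope, take its vertices. In general, the union of the balls is open, and
so it contains the $r$-neighborhood of $C$ for some $r>0$; this neighborhood
is convex. Cover $C$ by finitely many cubes of diameter less than $r$ that
meet $C$, and let $V$ consist of their vertices.} In period $t$ consider the
finite game in which the minimizer chooses $d\in D$, the maximizer chooses
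$v\in V$, and the payoff is
\[
u_t(d,v):=G_{t-1}(d)\cdot(v-d)-\varepsilon\norm{G_{t-1}(d)}.
\]
Against a mixed strategy with mean $\bar v$, any $d$ within $\varepsilon$ of
$\bar v$ makes the expected payoff $\leq0$. Draw $c_t$ from an optimal
strategy of the minimizer. By the minimax theorem,
\begin{equation}\label{eq:mm}
\E\big[u_t(c_t,v)\mid h_{t-1}\big]\leq0
\end{equation}
for all $v\in V$, and hence for all $v\in C$, since $u_t$ is affine in $v$.
Let $z_t$ be obtained by moving $c_t$ a distance $\varepsilon$ in the
direction of $G_{t-1}(c_t)$, with $z_t:=c_t$ if this vector is $0$; this
defines $G_t$ recursively from the history.\footnote{A history that contains a
forecast outside $D$ never occurs; after it, forecast any point of $D$.} Now
view $G_t$ as a single vector in $\mathbb{R}^{m|D|}$. Its increment
$X_t:=G_t-G_{t-1}$ has norm $\norm{a_t-z_t}\leq\gamma+\varepsilon$, and
\[
G_{t-1}\cdot X_t=G_{t-1}(c_t)\cdot(a_t-z_t)=u_t(c_t,a_t),
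\]
whose expectation is $\leq0$ by (\ref{eq:mm}). Lemma \ref{l:sum} gives
$\E\norm{G_t(d)}\leq\E\norm{G_t}\leq(\gamma+\varepsilon)\sqrt t$.
\end{proof}

\section{Telescoping vs.\ Hedging\label{s:compare}}

Table \ref{t:compare} compares the proof of (D) with that of Foster and Hart
(2021) and with the kernel proof, which applies the algorithm of Vovk et al.\
(2005) with a kernel whose function space is dense in the continuous
functions. Both of these store accumulated \emph{errors}. Errors lie in no
fixed bounded set, so a potential is needed to control them, and a projection
or a boundary condition is needed to keep the forecast in $C$. The exchange
procedure stores averages of \emph{actions} instead. These lie in $C$ to begin
with, which removes both needs at once.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{r||c|c|c|}
 & \textsc{hedging} & \textsc{kernel} & \textsc{exchange}\\ \hline\hline
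stored & errors in infinitely & errors in a & finitely many\\[-4pt]
 & many bins & Hilbert space & points of $C$\\ \hline
forecast & variational & variational & fixed point of\\[-4pt]
 & inequality & inequality & an average\\ \hline
error bound & sum of squares & sum of squares & identity (\ref{eq:tele})\\ \hline
all binnings & dense functions, & dense functions, & uniform\\[-4pt]
 & tail estimate & tail estimate & continuity\\ \hline
\end{tabular}
\caption{Three proofs of continuous calibration}\label{t:compare}
\end{table}

For (S) and (AD), Foster and Hart (2021) use a second potential, built from
normalized errors, together with a logarithmic estimate of its remainder and
two further outgoing theorems. Here (\ref{eq:round}) and Lemma \ref{l:sum}
take the place of the potential and the estimate, and no second fixed point
argument is required. The proof of (S) is in substance the approachability
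proof of Mannor and Stoltz (2010). Moving $c_t$ to $z_t$ lets us write it out
in full, with no appeal to Blackwell's theorem and no projection on a target
set.

\appendix

\section{Appendix}

\subsection{The Types FP and MM\label{a:types}}

Foster and Hart (2021) obtain deterministic forecasts as points $y\in C$ with
$f(y)\cdot(x-y)\leq0$ for all $x\in C$, for a continuous vector field $f$. If
$F$ maps $C$ into $C$ and $f(x)=F(x)-x$, then these points are precisely the
fixed points of $F$ (take $x=F(y)$). Thus (\ref{eq:fp}) is such a problem.
Likewise, (\ref{eq:mm}) is their outgoing minimax inequality for the field
$G_{t-1}$ on $D$. Our fields differ from theirs, and we neither use nor claim
their forecast-hedging conditions.

\subsection{Remarks on Theorems \ref{th:tele} and \ref{th:main}}

\emph{(a)} The proof of (D) makes no use of the inner product; it holds
verbatim for any norm.

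\emph{(b)} With a fixed $\delta$-grid $D$, identity (\ref{eq:tele}) applied to
a single $L$-Lipschitz function $w:C\to[0,1]$ gives
\[
\norm{\sum_{s=1}^t w(c_s)(a_s-c_s)}\leq\gamma\,(|D|+L\delta t),
\]
which is weak calibration in the sense of Kakade and Foster (2004). For a
given horizon $t$, a grid with $\delta=t^{-1/(m+1)}$ and $|D|=O(\delta^{-m})$
makes the bound $O(t^{m/(m+1)})$. For $m=1$ this is the order $\sqrt t$ of
Arunachaleswaran et al.\ (2024).

\emph{(c)} In (S) and (AD) we also have $\limsup_tK_t\leq\varepsilon$ almost
surely. Indeed, the sums $S_t:=X_1+\dots+X_t$ of Lemma \ref{l:sum} satisfy
$\sum_k\E\norm{S_{k^2}/k^2}^2<\infty$, and so $S_{k^2}/k^2\to0$ almost surely.
Since $\norm{S_t-S_{k^2}}\leq2kM$ for $k^2\leq t<(k+1)^2$, it follows that
$S_t/t\to0$ almost surely.

\emph{(d)} The use of Brouwer's theorem cannot be avoided, in the sense that
(D) implies it (compare the proof of the result on game dynamics in Foster and
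Hart 2021). Take $A=C$ and a continuous $F:C\to C$ with no fixed point, so
that $f(x):=F(x)-x$ has norm at least some $\kappa>0$ on $C$. Choose $\delta$
so that $\norm{x-y}\leq\delta$ implies $\norm{f(x)-f(y)}\leq\kappa/2$, and let
$\Pi=(\lambda_d)_d$ be the tent binning of a finite $\delta$-grid. Against the
actions $a_s=F(c_s)$, any deterministic procedure has
$\norm{\sum_s\lambda_d(c_s)f(c_s)}\geq(\kappa/2)\sum_s\lambda_d(c_s)$ for
every $d$, and hence $K_t^\Pi\geq\kappa/2$ for all $t$.

\section*{References}
\begin{list}{}{\leftmargin 1.8em \itemindent -1.8em \itemsep 1pt}
\small

\item Arunachaleswaran, E. R., N. Collina, A. Roth, and M. Shi (2024), ``An
Elementary Predictor Obtaining $2\sqrt T+1$ Distance to Calibration,''
arXiv:2402.11410.

\item Blackwell, D. (1956), ``An Analog of the Minimax Theorem for Vector
Payoffs,'' \emph{Pacific Journal of Mathematics} 6, 1--8.

\item Brouwer, L. E. J. (1912), ``\"Uber Abbildung von Mannigfaltigkeiten,''
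\emph{Mathematische Annalen} 71, 97--115.

\item Farina, G. and J. C. Perdomo (2026), ``Defensive Generation,''
arXiv:2602.21390.

\item Fishelson, M. and M. Mohri (2026), ``High-Dimensional Online Calibration
from Harmonic Weights,'' arXiv:2610.07740.

\item Foster, D. P. (1999), ``A Proof of Calibration via Blackwell's
Approachability Theorem,'' \emph{Games and Economic Behavior} 29, 73--78.

\item Foster, D. P. and S. Hart (2018), ``Smooth Calibration, Leaky Forecasts,
Finite Recall, and Nash Dynamics,'' \emph{Games and Economic Behavior} 109,
271--293.

\item Foster, D. P. and S. Hart (2021), ``Forecast Hedging and Calibration,''
\emph{Journal of Political Economy} 129, 3447--3490; arXiv:2210.07169.

\item Foster, D. P. and S. Hart (2023), ``\,`Calibeating': Beating Forecasters
at Their Own Game,'' \emph{Theoretical Economics} 18, 1441--1474.

\item Foster, D. P. and S. Hart (2026), ``Proper Calibeating,''
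arXiv:2605.26703.

\item Foster, D. P. and R. V. Vohra (1998), ``Asymptotic Calibration,''
\emph{Biometrika} 85, 379--390.

\item Hart, S. (2025), ``Calibrated Forecasts: The Minimax Proof,'' in
\emph{Matching, Dynamics and Games for the Allocation of Resources}, Springer,
153--159; arXiv:2209.05863.

\item Kakade, S. M. and D. P. Foster (2004), ``Deterministic Calibration and
Nash Equilibrium,'' \emph{COLT 2004}; also \emph{Journal of Computer and
System Sciences} 74 (2008), 115--130.

\item Mannor, S., J. S. Shamma, and G. Arslan (2007), ``Online Calibrated
Forecasts: Memory Efficiency versus Universality for Learning in Games,''
\emph{Machine Learning} 67, 77--115.

\item Mannor, S. and G. Stoltz (2010), ``A Geometric Proof of Calibration,''
\emph{Mathematics of Operations Research} 35, 721--727.

\item Oakes, D. (1985), ``Self-Calibrating Priors Do Not Exist,''
\emph{Journal of the American Statistical Association} 80, 339.

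\item Peng, B. (2025), ``High Dimensional Online Calibration in Polynomial
Time,'' arXiv:2504.09096.

\item Perdomo, J. C. and B. Recht (2025), ``In Defense of Defensive
Forecasting,'' arXiv:2506.11848.

\item Scheff\'e, H. (1947), ``A Useful Convergence Theorem for Probability
Distributions,'' \emph{Annals of Mathematical Statistics} 18, 434--438.

\item von Neumann, J. (1928), ``Zur Theorie der Gesellschaftsspiele,''
\emph{Mathematische Annalen} 100, 295--320.

\item Vovk, V., I. Nouretdinov, A. Takemura, and G. Shafer (2005), ``Defensive
Forecasting for Linear Protocols,'' arXiv:cs/0506007.

\end{list}

\end{document}
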